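\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bu}{\mathbf{u}}\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}\newcommand{\bs}{\mathbf{s}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bT}{\mathbf{T}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bB}{\mathbf{B}}\newcommand{\bO}{\mathbf{O}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cI}{\mathcal{I}}
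\newcommand{\cK}{\mathcal{K}}\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}\newcommand{\ZN}{\mathbb{Z}_N}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title{On the Tradeoff Between Communication Rate\\ and Ambiguity Sidelobes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much information a waveform can carry when its delay-Doppler sidelobes must be small. We consider the discrete periodic ambiguity function (DP-AF) of arbitrary length-$N$ codes for the Gaussian channel with signal-to-noise ratio (SNR) $S$, without assuming linear modulation or independent symbols. Since all waveforms have the same mean sidelobe level, we study the large sidelobes. The main result is an exact capacity formula. If the fraction of sidelobes above $\tau/N$ must decay as $e^{-\tau/v}$, where $0<v\le1$, then the capacity is $\log(1+S(1-\sqrt{1-v}))$, and it is attained by Gaussian data with a superimposed pilot. The converse rests on a structure theorem: after $o(N)$ nats about the codeword are revealed, almost every sidelobe is conditionally Gaussian. We then turn to the peak sidelobe level. On a delay-Doppler rectangle of $N^\beta$ bins with $1<\beta\le2$, the least peak at any positive rate up to capacity has order $(\log N)/N$. Waveforms with the ideal peak $O(1/N)$ therefore carry zero rate. At capacity, the least peak is $c(\beta-1)(\log N)/N$ with $(S/(1+S))^2\le c\le1$, whereas independent Gaussian symbols give $\beta(\log N)/N$ under every unitary modulation. On the whole plane, the peak-constrained capacity is found to within a universal constant.
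\end{abstract}

\begin{IEEEkeywords}
Integrated sensing and communication (ISAC), ambiguity function, channel capacity, peak sidelobe level, deterministic-random tradeoff.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{I}{ntegrated} sensing and communication (ISAC) asks one waveform to deliver a message and to probe the environment. Communication needs a large set of possible waveforms, while radar prefers a single well-designed one. This conflict is known as the deterministic-random tradeoff \cite{xiong}. For a matched-filter receiver, the quality of the probe is described by its ambiguity function (AF) \cite{woodward}. A large sidelobe of a strong target can hide a weak target or create a false one.

Most of the theory of data-bearing AFs concerns expected sidelobe levels under unitary modulation of independent and identically distributed (i.i.d.) symbols. For ranging with standard constellations, orthogonal frequency division multiplexing (OFDM) minimizes the expected integrated sidelobe level, both with and without a cyclic prefix \cite{liu,aperiodic}. Zhang \emph{et al.} \cite{zhang} extended the analysis to delay and Doppler. For the discrete periodic AF (DP-AF), they found that the normalized integrated level is the same for all waveforms, and that no unitary modulation attains the minimum expected level throughout a two-dimensional region. They left nonlinear modulation and dependent symbols open. Embedded pilots were analyzed in \cite{wu}.

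Capacity results are available when the AF is the Fourier transform of a power profile. Y{\i}lmaz, Joudeh and Caire \cite{yilmaz} treated the small-Doppler OFDM model, where an integrated sidelobe constraint becomes a kurtosis constraint. They showed that a superposition of Gaussian and constant-modulus inputs is nearly optimal. Zhao \emph{et al.} \cite{zhao} treated a peak constraint on the zero-Doppler cut at high SNR. In both models, phase modulation carries data with no sidelobes at all. The DP-AF is different: it imposes about $N^2$ quadratic constraints on $N$ samples, and the underlying shifts do not commute. To our knowledge, no converse has related its large sidelobes to a positive communication rate. The nearest analogue concerns peak transmit power, which must grow logarithmically for codes that approach capacity sufficiently fast \cite{pw}.

This leads to two questions.
\begin{itemize}
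\item Among all codes of a given rate, how rare can large delay-Doppler sidelobes be, and which waveform is optimal?
\item Among all codes of a given rate, how small can the largest sidelobe be?
\end{itemize}

We answer the first question exactly, at every rate and SNR (Theorem~\ref{thm:tail}). The optimal waveform is a Gaussian codeword added to a pilot with uniformly small sidelobes. No nonlinear modulation or joint design does better. For the second question we find the exact order at every positive rate (Theorem~\ref{thm:peak}). We also find the leading constant for capacity-achieving codes as the SNR grows, and the capacity to within a constant gap (Theorem~\ref{thm:gap}). The exact peak constant at finite SNR remains open.

Several ideas in the proofs come from other areas. Conditioning on a small amount of side information is the pinning method \cite{montanari,elalaoui}. Recovering a statistic of a codeword from a weak observation is reminiscent of the Katz--Trevisan bound for locally decodable codes \cite{kt}. We also use Stein's method in Tikhomirov's form \cite{tikhomirov}, Edgeworth expansions for smooth functions \cite{gh}, and Gaussian randomization as in semidefinite relaxation \cite{luo}.

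Sec.~\ref{sec:model} gives the model and the metrics. Secs.~\ref{sec:tail} and \ref{sec:peak} treat the sidelobe tail and the peak, and Sec.~\ref{sec:end} concludes. Longer proofs are in the appendices.

\emph{Notations}: Vectors and matrices are bold, $j=\sqrt{-1}$, a bar denotes complex conjugation, and $t_+=\max(t,0)$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Logarithms are natural, and $\avg_i$ is the arithmetic mean over $i$. Limits are taken as $N\to\infty$, and ``w.h.p.'' means with probability tending to one. Throughout, $\bg\sim\CN(\mathbf 0,\bI_N/N)$ and $Z\sim\CN(0,1)$.

\section{System Model and Performance Metrics}\label{sec:model}
\subsection{Coded ISAC Signal Model}
A code $\mathcal C_N$ is a finite list of unit-norm vectors in $\mathbb C^N$. A uniformly chosen codeword $\bx$ is sent, and the communication receiver observes
\begin{equation}
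\by=\sqrt{NS}\,\bx+\bz,\qquad \bz\sim\CN(\mathbf 0,\bI_N),
\end{equation}
where $S>0$ is fixed. The model includes $\bx=\bU\bs/\|\bs\|$ for any unitary modulation $\bU$ and any coded, shaped or precoded symbols $\bs$.

A sequence of codes \emph{achieves rate} $R$ if $\liminf N^{-1}\log|\mathcal C_N|\ge R$ and its average error probability tends to zero. By Fano's inequality, this implies
\begin{equation}\label{fano}
I(\bx;\by)\ge N(R-o(1)).
\end{equation}
Our converses hold along any subsequence of lengths, and our constructions work for all large lengths.

\subsection{Sensing Performance Metrics}
\subsubsection{Preliminaries}
For a bin $\lambda=(k,q)\in\ZN^2$, define the delay-Doppler shift by $(\bG_\lambda\bx)_l=e^{j2\pi ql/N}x_{l-k}$, with indices modulo $N$. Up to conjugation, the DP-AF of \cite{zhang} is
\begin{equation}
\cA_\bx(\lambda)=\bx^H\bG_\lambda\bx .
\end{equation}
The matrices $\bG_\lambda\bG_\mu$ and $\bG_\lambda^H$ are unimodular multiples of $\bG_{\lambda+\mu}$ and $\bG_{-\lambda}$, and $\Tr(\bG_\lambda^H\bG_\mu)=N\delta_{\lambda,\mu}$. Hence
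\begin{equation}\label{parseval}
\sum_\lambda|\Tr(\bG_\lambda\bY)|^2=N\|\bY\|_F^2
\end{equation}
for every matrix $\bY$. Moreover, $\bG_\eta\bG_\lambda^H\bG_\eta^H=\chi_\eta(\lambda)\bG_\lambda^H$, where $\chi_\eta$ runs over all characters of $\ZN^2$. Given weights $b_\lambda=\sum_\eta\check b_\eta\chi_\eta(\lambda)$, we therefore have
\begin{equation}\label{multiplier}
\Gamma_b(\bY):=\frac1N\sum_\lambda b_\lambda\Tr(\bG_\lambda\bY)\bG_\lambda^H=\sum_\eta\check b_\eta\,\bG_\eta\bY\bG_\eta^H .
\end{equation}

A bin is \emph{regular} if $2\lambda\ne0$. At most four bins are not regular. A \emph{half} of a symmetric set of bins contains exactly one member of each of its regular pairs $\pm\lambda$, and nothing else. A unit vector $\bu$ is \emph{flat} if $|\cA_\bu(\lambda)|\le N^{-1/3}$ for all $\lambda\ne0$.

\subsubsection{Sidelobe tail}
The fraction of bins whose sidelobe exceeds $\tau/N$ is
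\begin{equation}
T_\bx(\tau)=N^{-2}\,\big|\{\lambda\ne0:\ N|\cA_\bx(\lambda)|^2>\tau\}\big| .
\end{equation}
This is the false-alarm rate that the sidelobes of one target produce at threshold $\tau/N$. By \eqref{parseval}, $\int_0^\infty T_\bx(\tau)d\tau=1-1/N$ for every unit vector. A design can thus change the decay of $T_\bx$, but not its integral.

\begin{definition}[Tail Level]
A sequence of codes has tail level $v>0$ if there is a constant $K_0$ such that $T_\bx(\tau)\le K_0e^{-\tau/v}$ for all $N$, all $\bx\in\mathcal C_N$ and all $\tau\ge0$.
\end{definition}

Since $N^2T_\bx$ is an integer, such codewords have all sidelobes $O((\log N)/N)$. In particular, they are flat for large $N$.

\subsubsection{Peak sidelobe level}
For $1\le K,Q\le N$, let $\Omega\subseteq\ZN^2$ be the zone of bins $(k,q)$ with $|k|<K$ and $|q|<Q$. We assume $KQ=N^{\beta+o(1)}$ with $1<\beta\le2$. The choice $K=Q=N$ gives the whole plane. Put
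\begin{equation}
\PSL_\Omega(\bx)=\max_{\lambda\in\Omega\setminus\{0\}}|\cA_\bx(\lambda)|^2 .
\end{equation}

\begin{definition}[Peak Level]
A sequence of sets of unit vectors has peak level $c\ge0$ on $\Omega$ if, uniformly over their members,
$\PSL_\Omega(\bx)\le(c+o(1))N^{-1}\log(KQ/N)$.
\end{definition}

Let $v^\star(R)$ and $c^\star(R)$ be the infima of the tail and peak levels of codes that achieve rate $R$. Let $C_{\rm tail}(v)$ and $C_{\rm peak}(c)$ be the suprema of the rates achieved at a given level.

\subsubsection{A Gaussian model}
Adding Gaussian noise to a flat vector $\bu$ changes its AF by a multiple of
\begin{equation}\label{model}
\xi_\lambda=\sqrt N\Tr(\bG_\lambda\bX),\qquad \bX=\alpha(\bu\bg^H+\bg\bu^H)+\gamma\,\bg\bg^H,
\end{equation}
where $\alpha,\gamma\ge0$ and $2\alpha^2+\gamma^2=1$. This model, analyzed in Appendix~\ref{app:lemmas}, is used in all constructions and converses.

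\section{Capacity Under a Sidelobe Tail Constraint}\label{sec:tail}
\subsection{Main Results}
\begin{thm}[Exact Tradeoff]\label{thm:tail}
For $0<R\le\log(1+S)$ and $\rho=(e^R-1)/S$, we have $v^\star(R)=2\rho-\rho^2$. Equivalently,
\begin{equation}\label{main}
C_{\rm tail}(v)=\log\Big(1+S\big(1-\sqrt{1-v}\big)\Big),\qquad 0<v\le1 .
\end{equation}
\end{thm}

The optimal waveform uses Alltop's cubic chirp \cite{alltop}, truncated to length $N$. Let $N\ge3$, choose a prime $N'\in(N,2N]$, and set $p_l=N^{-1/2}e^{j2\pi l^3/N'}$ for $0\le l<N$. Then
\begin{equation}\label{pilot}
\max_{\lambda\ne0}|\cA_\bp(\lambda)|=O(N^{-1/2}).
\end{equation}
Indeed, the sidelobes with $k=0$ vanish. For $0<k<N$, the sum defining $N\cA_\bp(k,q)$ splits at $l=k$ into two quadratic exponential sums, with leading coefficients $-3k/N'$ and $3(N-k)/N'$. Each is $O(\sqrt N)$ by the classical bound
$|\sum_{l=1}^Le^{j2\pi(al^2/N'+\theta l)}|=O(L/\sqrt{N'}+\sqrt{N'})$,
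which holds uniformly for $a$ coprime to $N'$ and real $\theta$ \cite[Thm.~6]{fjk}. We superimpose data on this pilot:
\begin{equation}\label{super}
\bx^0=\sqrt{1-\rho}\,\bp+\sqrt\rho\,\bg .
\end{equation}

\begin{proposition}\label{prop:tailach}
Let $0<\rho\le1$. For every $v'>2\rho-\rho^2$, the rate $\log(1+S\rho)$ is achieved by codes of tail level $v'$ that consist of normalized samples of \eqref{super}.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

For the converse, we split the sidelobes into real coordinates. Let $\Lambda$ be a half of $\ZN^2$ and $\cI=\Lambda\times\{1,j\}$. For $i=(\lambda,\vartheta)\in\cI$, put
\begin{equation}
\bP_i=\frac{\vartheta\bG_\lambda+\bar\vartheta\bG_\lambda^H}{\sqrt2},\qquad
a_i(\bx)=\sqrt N\,\bx^H\bP_i\bx=\sqrt{2N}\re\big(\vartheta\cA_\bx(\lambda)\big).
\end{equation}
We write $a_i$ for $a_i(\bx)$. The next result says that the random part of the AF is Gaussian, whatever the structure of the code.

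\begin{proposition}[Conditional Gaussianity]\label{prop:gauss}
Let $\bx$ be a random codeword from codes of finite tail level. There is side information $\cF$, generated from $\bx$ and independent randomness, with $I(\bx;\cF)=o(N)$ and the following property. If $M_i=\E[a_i|\cF]$ and $V_i=\operatorname{Var}(a_i|\cF)$, then for every real $\zeta$,
\begin{equation}\label{cgauss}
\E\avg_i\Big|\E\big[e^{j\zeta(a_i-M_i)}\,\big|\,\cF\big]-e^{-V_i\zeta^2/2}\Big|\longrightarrow0 .
\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By Proposition~\ref{prop:tailach}, it suffices to show that codes of tail level $v<1$ cannot achieve a rate above \eqref{main}.

Take $\cF$ from Proposition~\ref{prop:gauss} and draw $i$ uniformly from $\cI$. The tail constraint gives $\Pr(|a_i|>t)\le2K_0e^{-t^2/(2v)}$. Hence $a_i$, $M_i$ and $V_i$ have bounded second moments. By \eqref{cgauss}, every subsequential limit in distribution of $(a_i,M_i,V_i)$ has the form $(M+\sqrt VZ_0,M,V)$, where $Z_0$ is a real standard normal variable independent of $(M,V)$. The limit inherits the tail bound. Shifting a centered normal variable cannot increase the mass of a centered interval, so for $v'>v$,
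\begin{equation*}
\Pr(V>v')\Pr(\sqrt{v'}|Z_0|>t)\le2K_0e^{-t^2/(2v)} .
\end{equation*}
Letting $t\to\infty$ gives $V\le v$ almost surely. By uniform integrability, $\E\avg_i(V_i-v)_+\to0$.

Let $\Sig=\E[\bx\bx^H|\cF]$. Applying \eqref{parseval} to $\bx\bx^H-\Sig$ gives $\avg_iV_i=1-\|\Sig\|_F^2+O(1/N)$. Consequently,
\begin{equation}\label{purity}
\E\big(1-v-\|\Sig\|_F^2\big)_+\longrightarrow0 .
\end{equation}
Fix $0<\epsilon<1-v$. Since $\Tr\Sig=1$, at most $1/\epsilon$ eigenvalues exceed $\epsilon$. Their sum $s$ satisfies $\|\Sig\|_F^2\le s^2+\epsilon$. The Gaussian maximum-entropy bound and the concavity of the logarithm give
\begin{align*}
I(\bx;\by)&\le I(\bx;\cF)+\E\log\det(\bI+NS\Sig)\\
&\le o(N)+\epsilon^{-1}\log(1+NS)+N\,\E\log\big(1+S(1-s)\big).
\end{align*}
By \eqref{fano} and \eqref{purity}, $R\le\log(1+S(1-\sqrt{1-v-\epsilon}))$. Let $\epsilon\to0$.
\end{proof}

\textbf{Remark 1}. The converse explains the form of the optimal waveform. By \eqref{purity}, a code of tail level $v$ must put at least a fraction $\sqrt{1-v}$ of its energy, asymptotically, in a few directions that take only $o(N)$ nats to describe. This part acts as a pilot, whether or not it was designed as one. The same square-root power split appears in the scheme of \cite{yilmaz}, where a data-bearing constant-modulus signal takes the place of the pilot.

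\subsection{Case Study}
\subsubsection{Signaling at capacity}
At $R=\log(1+S)$, Theorem~\ref{thm:tail} gives $v^\star=1$, which Gaussian symbols attain under every unitary modulation. No choice of basis, shaping or precoding lowers the tail level without a loss of rate.

\subsubsection{The price of a lighter tail}
Lowering the level from $1$ to $1-\epsilon$ costs about $\sqrt\epsilon\,S/(1+S)$ nats for small $\epsilon$. At an SNR of $20$ dB, the levels $v=1$, $0.5$ and $0.1$ allow $6.66$, $4.92$ and $2.62$ bits per sample. As $v\to0$, the capacity behaves as $Sv/2$. In the small-Doppler model of \cite{zhang,yilmaz}, zero sidelobes are compatible with a positive rate, so that model does not show this limit.

\section{Capacity Under a Peak Sidelobe Constraint}\label{sec:peak}
\subsection{Main Results}
By \eqref{pilot}, a single waveform can have peak $O(1/N)$. The next theorem shows that any positive rate costs a further factor of order $\log N$.

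\begin{thm}[Logarithmic Law]\label{thm:peak}
For every zone with $1<\beta\le2$, every $0<R\le\log(1+S)$, and $\rho=(e^R-1)/S$,
\begin{equation}
\rho^2\big(1-e^{-R}\big)^2\le c^\star(R)\le2\rho-\rho^2 .
\end{equation}
In particular, $(S/(1+S))^2\le c^\star(R)\le1$ at $R=\log(1+S)$.
\end{thm}

The upper bound comes from a precoder that clips the AF. It adds a dither of vanishing energy whose covariance cancels the largest sidelobes, and it needs no change to the decoder.

\begin{proposition}\label{prop:peakach}
Let $0<\rho\le1$. For every $c>2\rho-\rho^2$, the rate $\log(1+S\rho)$ is achieved by codes of peak level $c$ on $\Omega$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

The lower bound is geometric. Define the Gaussian width $W(\cK)=\E\sup_{\bx\in\cK}\re(\bg^H\bx)$.

\begin{proposition}\label{prop:width}
Let $\cK_N$ have peak level $c$ on $\Omega$, and let $\bX$ be as in \eqref{model}. If $\alpha=0$ or $K=Q=N$, then uniformly over flat $\bu$,
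\begin{equation}
\E\sup_{\bx\in\cK_N}(\bx^H\bX\bx)_+\le\sqrt c+o(1).
\end{equation}
Taking $\alpha=0$ gives $W(\cK_N)^2\le\sqrt c+o(1)$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:width}.
\end{proof}

We convert width into rate by the following inequality, which is close in spirit to the transport bounds of \cite{bai,jliu}.

\begin{lemma}\label{lem:info}
If $\bx$ takes values in a set $\cK$ of unit vectors, then
$N^{-1}I(\bx;\by)\le\arccosh(1+SW(\cK)^2/2)$.
\end{lemma}
\begin{proof}
Let $\by_t=\sqrt N\,t\bx+\mathbf b_t$, where $\mathbf b_t$ is a complex Brownian motion with covariance $t\bI$. Put $\mathbf m_t=\E[\bx|\by_{s},s\le t]$ and $I(t)=N^{-1}I(\bx;\by_t)$, so that $I(S)=N^{-1}I(\bx;\by)$. The I-MMSE identity \cite{gsv} gives $I'(t)=\E\|\bx-\mathbf m_t\|^2$. By the innovations theorem \cite[Ch.~7]{ls}, $\tilde{\mathbf b}_t=\by_t-\sqrt N\int_0^t\mathbf m_sds$ is again a Brownian motion.

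Assume $I(S)>0$, and define $\rho$ by $I(S)=\log(1+\rho S)$. For $t<S$, the entropy power inequality gives $e^{I(t)}/t\ge e^{I(S)}/S+1/t-1/S$. Thus $I(t)\ge\int_0^ta$, with equality at $t=S$, where $a(t)=\rho/(1+\rho t)$. Since $a$ decreases, integration by parts gives $\int_0^SaI'\ge\int_0^Sa^2$.

The vector $(N\int_0^Sa^2)^{-1/2}\int_0^Sa\,d\tilde{\mathbf b}$ has the law of $\bg$. Its expected inner product with $\bx$ is $(\int_0^Sa^2)^{-1/2}\int_0^SaI'$. Hence
$W(\cK)^2\ge\int_0^Sa^2=2(\cosh I(S)-1)/S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
The upper bound is Proposition~\ref{prop:peakach}. If codes of peak level $c$ achieve rate $R$, then \eqref{fano}, Lemma~\ref{lem:info} and Proposition~\ref{prop:width} give
$\sqrt c\ge2(\cosh R-1)/S=\rho(1-e^{-R})$.
\end{proof}

On the whole plane, formula \eqref{main} also approximates the peak-constrained capacity.

\begin{thm}[Constant Gap]\label{thm:gap}
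Let $K=Q=N$. There is an absolute constant $A_0$ such that, for all $S>0$ and $0<c\le1$,
\begin{equation}
0\le C_{\rm peak}(c)-\log\Big(1+S\big(1-\sqrt{1-c}\big)\Big)\le A_0c^{1/4}+\min\Big\{\log\frac43,\ \frac{2}{2+Sc}\Big\}.
\end{equation}
In particular, the gap vanishes when $c\to0$ and $Sc\to\infty$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

\subsection{Case Study}
\subsubsection{Independent Gaussian symbols}
\begin{corollary}
If $\bs$ has i.i.d. $\CN(0,1)$ entries, then for every unitary $\bU$,
$\PSL_\Omega(\bU\bs/\|\bs\|)=(\beta+o(1))(\log N)/N$ w.h.p.
\end{corollary}
\begin{proof}
The waveform has the law of $\bg/\|\bg\|$, so we use \eqref{model} with $\alpha=0$. The nonregular sidelobes are $O(1/N)$ in probability. The upper bound follows from \eqref{chernoff} and a union bound. For the lower bound, sum a fixed smooth nonnegative bump function of $|\xi_\lambda|-\sqrt{(\beta-\epsilon)\log N}$ over a half of $\Omega$. By Lemma~\ref{lem:exp} with $s=1,2$, the sum $Y$ satisfies $\E Y=N^{\epsilon+o(1)}$ and $\E Y^2=(1+o(1))(\E Y)^2$. Hence $Y>0$ w.h.p.
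\end{proof}

Precoding therefore lowers the peak by the factor $\beta/(\beta-1)$ at no cost in rate. The gain is $3$ dB on the whole plane and $6$ dB for $\beta=4/3$. At an SNR of $20$ dB, no capacity-achieving code gains a further $0.09$ dB.

\subsubsection{Finite constellations}
\begin{corollary}
Fix a finite constellation $\mathcal S$ and a sequence $\epsilon_N\to0$. For every unitary $\bU$, only $e^{o(N)}$ nonzero vectors $\bs\in\mathcal S^N$ satisfy
$\PSL_\Omega(\bU\bs/\|\bs\|)\le\epsilon_N(\log N)/N$.
\end{corollary}
\begin{proof}
These waveforms form a set of width $o(1)$ by Proposition~\ref{prop:width}. Sudakov's inequality \cite[Ch.~7]{vershynin} states that an $\epsilon$-separated subset of $\cK$ has at most $\exp(O(NW(\cK)^2/\epsilon^2))$ points. The set is thus covered by $e^{o(N)}$ balls of radius $o(1)$. The norm $\|\bs\|$ takes polynomially many values. Two symbol vectors of equal norm whose waveforms share a ball differ in $o(N)$ positions, so each ball accounts for $e^{o(N)}$ vectors.
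\end{proof}

\textbf{Remark 2}. The no-go theorem of \cite{zhang} concerns exact attainment of a lower bound by unitary modulation of i.i.d. symbols. Theorem~\ref{thm:peak} is quantitative and covers all codes. Its condition $\beta>1$ is needed. A zone of at most $N^{1+o(1)}$ bins lies in zones with $\beta$ arbitrarily close to one, so Proposition~\ref{prop:peakach} gives peak $o((\log N)/N)$ on it at full capacity.

\section{Conclusions}\label{sec:end}
The integrated sidelobe level of the DP-AF does not depend on the waveform, but its large sidelobes obey a sharp tradeoff with the communication rate. We found this tradeoff exactly for the sidelobe tail and showed that a superimposed pilot is optimal among all codes. We also showed that, on any zone of $N^\beta$ bins with $\beta>1$, the least peak at a positive rate has order $(\log N)/N$.

The results are asymptotic, concern on-grid sidelobes, and use random codebooks. Proposition~\ref{prop:gauss} describes fixed thresholds, whereas the peak lies at $\tau$ of order $\log N$. We conjecture, but have not proved, that $c^\star(R)=v^\star(R)$ on the whole plane. The exact tail tradeoff on smaller zones is also open.

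\appendices
\section{Three Lemmas on the Gaussian Model}\label{app:lemmas}
Here $\bX$ and $\xi_\lambda$ are as in \eqref{model}, and $\Lambda$ is a subset of a half of $\ZN^2$. All estimates are uniform in the flat vector $\bu$, in $\alpha$ and $\gamma$, in the bins, and in the bounded coefficients that appear.

We identify $\mathbb C$ with $\mathbb R^2$ in the arguments of test functions. A function $f=f_N$ is \emph{admissible} if $f(a)=\int e^{\zeta\cdot a}\nu(d\zeta)$ for a complex measure $\nu$ on a fixed strip $\{\zeta\in\mathbb C^2:|\re\zeta|\le\text{const}\}$, with $\int(1+|\zeta|)^k|\nu|(d\zeta)\le N^{o(1)}$ for each fixed $k$. The dot product is bilinear. This class is closed under sums, products and conjugation. It contains fixed exponentials and, by Cauchy's formula, fixed polynomials. By Fourier inversion, it also contains smooth functions supported in $|a|\le\log N$ whose derivatives of each fixed order are at most $N^{o(1)}$.

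\begin{lemma}\label{lem:exp}
Fix $s$ and $J$. For distinct $\lambda_1,\dots,\lambda_s\in\Lambda$ and admissible $f_1,\dots,f_s$,
\begin{equation}\label{edgeworth}
\E\prod_{l=1}^sf_l(\xi_{\lambda_l})=\sum_{|\mathbf k|\le J}e_{\mathbf k}\prod_{l=1}^s\E\,\partial^{k_l}f_l(Z)+O(N^{-J/6}),
\end{equation}
where $\mathbf k=(k_1,\dots,k_s)$ is a tuple of multi-indices, $e_{\mathbf 0}=1$, and $e_{\mathbf k}=O(N^{-|\mathbf k|/6})$. Moreover, for fixed $\epsilon>0$ and regular $\lambda$,
\begin{equation}\label{chernoff}
\Pr(|\xi_\lambda|^2>t)=O(e^{-(1-\epsilon)t}),\qquad0\le t\le\log^3N .
\end{equation}
\end{lemma}
\begin{proof}
For $\bze=(\zeta_1,\dots,\zeta_s)\in\mathbb C^{2s}$, we have $\sum_l\zeta_l\cdot\xi_{\lambda_l}=\sqrt N\Tr(\bT\bX)$, where
\begin{equation*}
\bT=\sum_l\Big(\zeta_{l,1}\frac{\bG_{\lambda_l}+\bG_{\lambda_l}^H}{2}+\zeta_{l,2}\frac{\bG_{\lambda_l}-\bG_{\lambda_l}^H}{2j}\Big).
\end{equation*}
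Here $\|\bT\|\le\|\bze\|_1$ and $\Tr\bT=0$. The bins $\pm\lambda_l$ are all distinct. Hence $\bT^2$ equals $\frac12(\bze\cdot\bze)\bI$ plus a combination of nontrivial shifts whose coefficients have total modulus at most $\|\bze\|_1^2$.

For real $\bze$ with $\|\bze\|_1<\sqrt N$, a Gaussian integral gives
\begin{equation*}
\E e^{\sqrt N\Tr(\bT\bX)}=\frac{\exp\big(\alpha^2\bu^H\bT(\bI-\gamma\bT/\sqrt N)^{-1}\bT\bu\big)}{\det(\bI-\gamma\bT/\sqrt N)} .
\end{equation*}
This extends analytically to complex $\bze$ in the same ball. Its logarithm is
\begin{equation*}
\sum_{k\ge2}N^{1-k/2}\Big(\gamma^k\frac{\Tr\bT^k}{kN}+\alpha^2\gamma^{k-2}\bu^H\bT^k\bu\Big).
\end{equation*}
By flatness, the term $k=2$ is $\bze\cdot\bze/4+O(N^{-1/3}\|\bze\|_1^2)$. The generating function is therefore $e^{\bze\cdot\bze/4}\Phi(\bze)$, where
\begin{equation}\label{Phi}
|\log\Phi(\bze)|=O\big(N^{-1/3}\|\bze\|_1^2+N^{-1/2}\|\bze\|_1^3\big)=O(1)\quad\text{for }\|\bze\|_1\le N^{1/6}.
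\end{equation}

Let $\Phi_J=\sum_{|\mathbf k|\le J}e_{\mathbf k}\bze^{\mathbf k}$ be the Taylor polynomial of $\Phi$. Cauchy's estimates give the bound on $e_{\mathbf k}$. On any fixed strip, they also give
\begin{equation*}
\big|\E e^{\sqrt N\Tr(\bT\bX)}-e^{\bze\cdot\bze/4}\Phi_J(\bze)\big|=O\big((N^{-1/6}\|\bze\|_1)^{J+1}\big)
\end{equation*}
when $\|\bze\|_1\le N^{1/6}/2$. The same bound holds on the rest of the strip, because the generating function and $e^{\bze\cdot\bze/4}$ are bounded there. Integrate against the measures $\nu_l$ that represent the $f_l$. Since $\int\zeta^ke^{\zeta\cdot\zeta/4}\nu_l(d\zeta)=\E\,\partial^kf_l(Z)$, we obtain \eqref{edgeworth}.

For \eqref{chernoff}, use \eqref{Phi} with $s=1$ and Chernoff's bound in a fixed, sufficiently fine set of directions in $\mathbb R^2$.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $|\Lambda|\le n\le N^2$ and $1\le m\le n$. Suppose that $f$ is admissible, that $f(Z)$ is orthogonal to all polynomials in $(Z,\bar Z)$ of degree less than $d$, and that
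\begin{equation}\label{sparse}
\E\big[|f(Z)|^k(1+|Z|)^l\big]\le N^{o(1)}m/n\qquad\text{for all fixed }k\ge1,\ l\ge0 .
\end{equation}
Let $\bH=\sum_{\lambda\in\Lambda}b_\lambda f(\xi_\lambda)\bG_\lambda^H$ with deterministic $|b_\lambda|\le1$. Then, for each fixed integer $r\ge1$,
\begin{equation}\label{normbound}
\E\|\bH\|^{2r}\le N^{1+o(1)}\big(m^r+n^{-1}m^{2r}N^{-dr/3}\big).
\end{equation}
The same bound holds with $\bG_\lambda$ in place of $\bG_\lambda^H$.
\end{lemma}
\begin{proof}
Expand $\E\Tr(\bH\bH^H)^r$ over tuples $(\lambda_1,\dots,\lambda_{2r})$. The trace of the product of shifts has modulus $N$ if $\lambda_1-\lambda_2+\dots-\lambda_{2r}=0$, and it vanishes otherwise.

Group the tuples by their pattern of equalities. Suppose that $s_1$ bins occur once and $s_2$ bins occur more than once, so that $s_1+2s_2\le2r$. There are at most $n^{s_2}$ such tuples if $s_1=0$. If $s_1\ge1$, at most $n^{s_1+s_2-1}$ of them contribute, because a bin that occurs once is determined by the others.

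Apply \eqref{edgeworth} to the $s_1+s_2$ distinct bins, each with a product of copies of $f$ and $\bar f$. By Gaussian integration by parts and \eqref{sparse}, each factor on the right is at most $N^{o(1)}m/n$. For a bin that occurs once, the factor vanishes unless $|k_l|\ge d$. With $J$ large enough, the expectation is thus at most
$N^{o(1)}(m/n)^{s_1+s_2}N^{-ds_1/6}$.

Patterns with $s_1=0$ contribute at most $N^{1+o(1)}m^r$. Every other pattern contributes at most
\begin{equation*}
N^{1+o(1)}n^{-1}(mN^{-d/6})^{s_1}m^{s_2}\le N^{1+o(1)}n^{-1}\max\{mN^{-d/6},\sqrt m\}^{2r}.
\end{equation*}
This proves \eqref{normbound}. The last statement follows by taking adjoints.
\end{proof}

We shall use the following example twice. Let $\tau=\sqrt{\log(n/m)}\ge1$. Let $\phi$ be smooth with bounded derivatives, take values in $[0,1]$, and vanish outside $[\tau,\log N]$. Put
\begin{equation}\label{radial}
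\psi(a)=a\phi(|a|),\qquad\kappa=\E[\bar Z\psi(Z)],\qquad f(a)=\psi(a)-\kappa a .
\end{equation}
Since $\Pr(|Z|>\tau)=m/n$, we have $0\le\kappa\le N^{o(1)}m/n$, and \eqref{sparse} holds. Also, $f(e^{j\theta}a)=e^{j\theta}f(a)$ and $\E[\bar Zf(Z)]=0$. Hence Lemma~\ref{lem:norm} applies with $d=3$.

\begin{lemma}\label{lem:mult}
There is a set $\mathcal T$ of at most $2N^2$ vectors $(\theta_i)_{i\in\cI}$ with $|\theta_i|\le1$, depending only on $N$, such that for all deterministic $|h_i|\le2$,
\begin{equation}
\E\Big\|\frac1N\sum_{i\in\cI}h_i\Tr(\bP_i\bX)\bP_i\Big\|=O\Big(\max_{\theta\in\mathcal T}|\avg_ih_i\theta_i|^{1/2}+N^{-1/6}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $(\bPi\bx)_l=x_{-l}$, so that $\bPi\bG_\lambda\bPi=\bG_{-\lambda}$. For $i=(\lambda,\vartheta)$ and $\bG=\bG_\lambda$,
\begin{equation*}
2\Tr(\bP_i\bX)\bP_i=\big[\Tr(\bG\bX)\bG^H+\Tr(\bG^H\bX)\bG\big]+\big[\vartheta^2\Tr(\bG\bX)\bG+\bar\vartheta^2\Tr(\bG^H\bX)\bG^H\big].
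\end{equation*}
The matrix in the lemma is therefore $\Gamma_b(\bX)+\Gamma_{b'}(\bPi\bX\bPi)$. Here $b_{\pm\lambda}$ and $b'_{\pm\lambda}$ are averages of $h_{(\lambda,1)}$ and $h_{(\lambda,j)}$ with fixed unimodular weights, and both sequences vanish at nonregular bins. Each of their $2N^2$ Fourier coefficients equals $N^{-2}\sum_ih_i\theta_i$ for some fixed $|\theta_i|\le1$. This defines $\mathcal T$. Since $\bPi\bX\bPi$ is again of the form \eqref{model}, it suffices to prove
\begin{equation}\label{multgoal}
\E\|\Gamma_b(\bX)\|=O(\|\check b\|_\infty^{1/2}+N^{-1/6})\qquad\text{if }\|b\|_\infty\le2,\ b_0=0 .
\end{equation}

Consider $\bB=\Gamma_b(\bu\bg^H)$, for the moment with an arbitrary fixed vector $\bu$. Wick's formula gives
\begin{equation*}
\E\|\bB\|^4\le\E\Tr(\bB\bB^H)^2=\|\E\bB\bB^H\|_F^2+\|\E\bB^H\bB\|_F^2 .
\end{equation*}
By \eqref{multiplier}, $\E\bB\bB^H=\sum_\eta|\check b_\eta|^2\bG_\eta\bu\bu^H\bG_\eta^H$. Thus
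\begin{equation}\label{first}
\|\E\bB\bB^H\|_F^2=\sum_{\eta,\eta'}|\check b_\eta|^2|\check b_{\eta'}|^2|\cA_\bu(\eta-\eta')|^2,\qquad\sum_\eta|\check b_\eta|^2\le4 .
\end{equation}

For the other term, let $\bO=\sum_\lambda b_\lambda\bG_\lambda\otimes\bG_\lambda^H$ and write $\bO^H\bO=\sum_\mu t_\mu\bG_\mu\otimes\bG_\mu^H$. Then $t_0=\|b\|_2^2=O(N^2)$. Expanding $\bB^H\bB$ gives $\E\bB^H\bB=N^{-3}\sum_\mu t_\mu\cA_\bu(\mu)\bG_\mu^H$, so
\begin{equation}\label{second}
\|\E\bB^H\bB\|_F^2=N^{-5}\sum_\mu|t_\mu|^2|\cA_\bu(\mu)|^2 .
\end{equation}
On the standard basis,
\begin{equation*}
\bO(\mathbf e_l\otimes\mathbf e_{l'})=\sum_k\Big(\sum_qb_{(k,q)}e^{j2\pi q(l+k-l')/N}\Big)\mathbf e_{l+k}\otimes\mathbf e_{l'-k}.
\end{equation*}
Hence $\bO$ is block diagonal, with blocks indexed by $l+l'$. Within a block, $l-l'$ takes each value at most twice. By Parseval's identity, each block has squared Frobenius norm at most $2N\|b\|_2^2$. Therefore
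\begin{equation*}
N^2\sum_\mu|t_\mu|^2=\|\bO^H\bO\|_F^2\le\|\bO\|^2\|\bO\|_F^2\le2N^3\|b\|_2^4,
\end{equation*}
and $\sum_\mu|t_\mu|^2=O(N^5)$.

For flat $\bu$, \eqref{first} and \eqref{second} now give $\E\|\bB\|^4=O(\|\check b\|_\infty^2+N^{-2/3})$. They give the same bound when $\bu$ is an independent copy of $\bg$, since then $\E\|\bu\|^4\le2$ and $\E|\cA_\bu(\mu)|^2=1/N$ for $\mu\ne0$. The term $\Gamma_b(\bg\bu^H)$ is handled by taking adjoints.

Finally, $\E\Gamma_b(\bg\bg^H)=\mathbf 0$ because $b_0=0$. For an independent copy $\bg'$, Jensen's inequality gives
$\E\|\Gamma_b(\bg\bg^H)\|\le\E\|\Gamma_b(\bg\bg^H-\bg'\bg'^H)\|$.
The last argument equals $\bg_+\bg_-^H+\bg_-\bg_+^H$, where $\bg_\pm=(\bg\pm\bg')/\sqrt2$ are independent copies of $\bg$. This proves \eqref{multgoal}.
\end{proof}

\section{Proof of Proposition~\ref{prop:gauss}}\label{app:gauss}
Write $\langle\cdot\rangle=\E\avg_i(\cdot)$. The tail constraint implies that the codewords are flat and that $\langle a_i^4\rangle=O(1)$.

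\subsubsection{The side information}
Fix an integer $L\ge1$. In each of $L$ stages, using fresh randomness, we reveal two things:
\begin{itemize}
\item $\lceil\sqrt N\rceil$ independent uniform indices $i\in\cI$, with the values $a_i$ rounded to multiples of $1/N$;
\item the noisy vector $\tilde\bx=\bx+L\bg$.
\end{itemize}
Let $\cF_t$ be the information available after $t$ stages. The stages are independent given $\bx$, and $|a_i|\le\sqrt{2N}$. Hence
\begin{equation}\label{cost}
I(\bx;\cF_L)\le L\big(O(\sqrt N\log N)+N\log(1+L^{-2})\big)\le N/L+o(N).
\end{equation}

The sequences $\E[a_i|\cF_t]$ and $\E[a_i^2|\cF_t]$ are martingales, so their increments are orthogonal. There is therefore a stage $t$ at which both increments have mean square $O(1/L)$ under $\langle\cdot\rangle$. Put $\cF=\cF_{t-1}$ and $\cF''=\cF_t$. Let $\cF'$ consist of $\cF$ and the samples of stage $t$. From now on, $\tilde\bx$ and $\bg$ refer to this stage. If $M_i''$ and $V_i''$ are the mean and variance of $a_i$ given $\cF''$, the Cauchy--Schwarz inequality gives
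\begin{equation}\label{stable}
\langle|M_i''-M_i|\rangle+\langle|V_i''-V_i|\rangle=O(L^{-1/2}).
\end{equation}
The constant here depends only on the tail constraint.

\subsubsection{An orthogonality relation}
Fix a real $\zeta$ and define
\begin{equation*}
D_i(\zeta)=\E\big[e^{j\zeta a_i}(a_i-M_i-j\zeta V_i)\,\big|\,\cF\big].
\end{equation*}
Choose $\cF$-measurable unimodular $\omega_i$ with $\omega_iD_i=|D_i|$, and let $h_i=\omega_ie^{j\zeta a_i}$. Then
\begin{equation}\label{Dh}
\langle|D_i|\rangle=\langle h_i(a_i-M_i)\rangle-j\zeta\langle h_iV_i\rangle .
\end{equation}

Let $\sigma^2=2L^2+L^4$. We have $\tilde\bx\tilde\bx^H-\bx\bx^H=\sigma\bX$, where $\bX$ is as in \eqref{model} with $\bu=\bx$, $\alpha=L/\sigma$ and $\gamma=L^2/\sigma$. For $i=(\lambda,\vartheta)$, it follows that
\begin{equation*}
\Delta_i:=a_i(\tilde\bx)-a_i=\sigma\sqrt N\Tr(\bP_i\bX)=\sigma\sqrt2\re(\vartheta\xi_\lambda).
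\end{equation*}
Define $f_\vartheta$ by
\begin{equation*}
e^{j\zeta\Delta_i+\zeta^2\sigma^2/2}=1+j\zeta\Delta_i+f_\vartheta(\xi_\lambda).
\end{equation*}
This is a fixed admissible function, and $f_\vartheta(Z)$ is orthogonal to polynomials of degree at most one. The variable $h_ie^{j\zeta\Delta_i}=\omega_ie^{j\zeta a_i(\tilde\bx)}$ is $\cF''$-measurable, and so it is uncorrelated with $a_i-M_i''$. Therefore
\begin{equation}\label{orth}
0=\langle h_i(a_i-M_i'')\rangle+j\zeta\langle h_i\Delta_i(a_i-M_i'')\rangle+\langle h_if_\vartheta(\xi_\lambda)(a_i-M_i'')\rangle .
\end{equation}

Note that $a_i-M_i''=\sqrt N\Tr(\bP_i\bY)$, where $\bY=\bx\bx^H-\E[\bx\bx^H|\cF'']$ has nuclear norm at most two. The matrix $\bY$ depends on $\bg$, but operator-norm bounds are unaffected by this dependence.

\subsubsection{The nonlinear term}
The last term of \eqref{orth} has modulus at most
\begin{equation*}
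\frac{2\sqrt N}{|\cI|}\,\E\Big\|\sum_ih_if_\vartheta(\xi_\lambda)\bP_i\Big\| .
\end{equation*}
Given $(\bx,\cF')$, the coefficients $h_i$ are fixed and $\bg$ has its original law. Apply Lemma~\ref{lem:norm} with $m=n=N^2$ and $d=r=2$ to the four sums obtained by fixing $\vartheta$ and expanding $\bP_i$. Each has expected norm at most $N^{17/12+o(1)}$. Since $|\cI|=N^2-O(1)$, the term is at most $N^{-1/12+o(1)}$.

\subsubsection{The linear term}
Let $\hat h_i=\E[h_i|\cF']$. For each $\theta\in\mathcal T$, the rounded samples of stage $t$ give an $\cF'$-measurable empirical estimate of $\avg_ih_i\theta_i$. By Hoeffding's inequality and a union bound, the largest estimation error has expectation $O(N^{-1/4}\sqrt{\log N})$. The quantity $\avg_i(h_i-\hat h_i)\theta_i$ is this error minus its conditional expectation given $\cF'$. Hence
\begin{equation*}
\E\max_{\theta\in\mathcal T}|\avg_i(h_i-\hat h_i)\theta_i|=o(1).
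\end{equation*}
Lemma~\ref{lem:mult}, applied given $(\bx,\cF')$, now shows that
\begin{equation*}
\big|\langle(h_i-\hat h_i)\Delta_i(a_i-M_i'')\rangle\big|\le\frac{2\sigma N^2}{|\cI|}\,\E\Big\|\frac1N\sum_i(h_i-\hat h_i)\Tr(\bP_i\bX)\bP_i\Big\|=o(1).
\end{equation*}
Both $\hat h_i$ and $a_i(\tilde\bx)$ are $\cF''$-measurable, so
$\langle\hat h_i\Delta_i(a_i-M_i'')\rangle=-\langle\hat h_iV_i''\rangle$.

\subsubsection{Conclusion}
Equation \eqref{orth} has become $\langle h_i(a_i-M_i'')\rangle=j\zeta\langle\hat h_iV_i''\rangle+o(1)$. Combining this with \eqref{stable}, \eqref{Dh} and $\langle\hat h_iV_i\rangle=\langle h_iV_i\rangle$ gives
\begin{equation*}
\limsup_N\langle|D_i(\zeta)|\rangle=O\big((1+|\zeta|)L^{-1/2}\big).
\end{equation*}
The stage $t$ does not depend on $\zeta$, and $\langle|D_i(\zeta)|\rangle=O(1+|\zeta|)$ for all $N$. By Fatou's lemma,
\begin{equation*}
\limsup_N\int_{|\zeta|\le L^{1/8}}\langle|D_i(\zeta)|\rangle\,d\zeta=O(L^{-1/4}).
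\end{equation*}
Now let $L$ tend to infinity slowly enough with $N$. Then this integral tends to zero, and $I(\bx;\cF)=o(N)$ by \eqref{cost}.

The function $\varphi_i(\zeta)=\E[e^{j\zeta(a_i-M_i)}|\cF]$ satisfies $\varphi_i(0)=1$ and $|\varphi_i'+\zeta V_i\varphi_i|=|D_i|$. Integrating with the factor $e^{V_i\zeta^2/2}$ gives
\begin{equation*}
|\varphi_i(\zeta)-e^{-V_i\zeta^2/2}|\le\int_{-|\zeta|}^{|\zeta|}|D_i(u)|\,du,
\end{equation*}
which proves \eqref{cgauss}.

\section{Proof of Propositions~\ref{prop:tailach} and \ref{prop:peakach}}\label{app:ach}
Let $v=2\rho-\rho^2$. For $\bx^0$ in \eqref{super}, we have $\bx^0(\bx^0)^H=(1-\rho)\bp\bp^H+\sqrt v\,\bX$, with $\bu=\bp$, $\alpha=\sqrt{\rho(1-\rho)/v}$ and $\gamma=\rho/\sqrt v$. By \eqref{pilot},
\begin{equation}\label{AFsuper}
\sqrt N\cA_{\bx^0}(\lambda)=\sqrt v\,\xi_\lambda+O(1),\qquad\lambda\ne0 .
\end{equation}
W.h.p., $\|\bx^0\|=1+o(1)$. At the at most three nonzero nonregular bins, $\xi_\lambda$ has bounded second moment, so $|\xi_\lambda|\le\log\log N$ there w.h.p.

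\subsubsection{Coding}
Suppose that a randomized map takes $\bx^0$ to a unit vector $\bx$. Call the pair \emph{good} if $\bx$ meets the sensing constraint and $\|\bx-\bx^0\|\le\delta_N$, for a fixed sequence $\delta_N\to0$. We claim that if pairs are good with probability at least $1/2$, then the rate $\log(1+S\rho)$ is achieved under the constraint.

Fix a small $\epsilon>0$, and draw $\lceil e^{N(\log(1+S\rho)-3\epsilon)}\rceil$ independent pairs $(\bx_l^0,\bx_l)$. The transmitter sends $\bx_l$. The receiver looks for a unique index with $\|\by-\sqrt{NS}\bx_l^0\|^2\le N(1+\epsilon)$. If the transmitted pair is good, then w.h.p. its index passes this test and
$\|\by-\sqrt{NS(1-\rho)}\,\bp\|^2\ge N(1+S\rho)(1-\epsilon)$.
For such $\by$, any other index passes with probability at most
\begin{equation*}
e^{N(1+\epsilon)}\,\E e^{-\|\by-\sqrt{NS}\bx^0\|^2}\le e^{2\epsilon N}(1+S\rho)^{-N}.
\end{equation*}
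The probability that a good pair is sent and an error occurs thus tends to zero. Hence some realization has at least a quarter of its pairs good, with vanishing average error on them. Keep those pairs, and let $\epsilon\to0$ slowly.

\subsubsection{The tail constraint}
Take $\bx=\bx^0/\|\bx^0\|$, and let $\Lambda$ be a half of $\ZN^2$. By \eqref{chernoff}, the sum
\begin{equation*}
\sum_{t=0}^{\lceil\log^2N\rceil}e^{(1-2\epsilon)t}N^{-2}\big|\{\lambda\in\Lambda:|\xi_\lambda|^2>t\}\big|
\end{equation*}
has bounded expectation. With probability at least $3/4$, it is therefore below a constant. On this event, the count is $O(N^2e^{-(1-2\epsilon)t})$ for all real $t\ge0$, because this bound is less than one at $t=\lceil\log^2N\rceil$.

By \eqref{AFsuper}, w.h.p. $N|\cA_\bx(\lambda)|^2\le(1+\epsilon)v|\xi_\lambda|^2+O(1)$ for all $\lambda\ne0$. The nonregular bins add at most $3N^{-2}$ to $T_\bx(\tau)$, and only for $\tau=o(\log N)$. We obtain tail level $(1+\epsilon)v/(1-2\epsilon)$ with probability at least $1/2$. This proves Proposition~\ref{prop:tailach}.

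\subsubsection{The peak constraint}
Let $\Lambda$ be a half of $\Omega$, $n=|\Omega|$, and $m=N^{1-\epsilon}$. In \eqref{radial}, take $\phi=1$ on $[\tau+1,\log N-1]$. By \eqref{chernoff}, w.h.p. $|\xi_\lambda|\le\log N-1$ on $\Lambda$. Since $\kappa\log N=o(1)$, we then have
\begin{equation}\label{clip}
|\xi_\lambda-f(\xi_\lambda)|\le\tau+2,\qquad\lambda\in\Lambda .
\end{equation}

Let $\bH=\sum_{\lambda\in\Lambda}f(\xi_\lambda)\bG_\lambda^H$. Lemma~\ref{lem:norm} gives $\E\|\bH\|^{2r}\le N^{1+o(1)}m^r$. Taking $r>2/\epsilon$ shows that $\|\bH\|\le N^{1/2-\epsilon/4}$ w.h.p. With $\delta=1/\log N$, the matrix
\begin{equation*}
\bV=\delta\bI-\sqrt{v/N}\,(\bH+\bH^H)
\end{equation*}
then satisfies $\mathbf 0\preceq\bV\preceq2\delta\bI$. Given such a $\bg$, draw $\bd\sim\CN(\mathbf 0,\bV/N)$ and put $\bx=(\bx^0+\bd)/\|\bx^0+\bd\|$. In the remaining cases, declare the pair not good. W.h.p., $\|\bd\|^2\le3\delta$, so $\|\bx-\bx^0\|=o(1)$.

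By orthogonality of the shifts, $\E[\cA_\bd(\lambda)|\bg]=-\sqrt{v/N}f(\xi_\lambda)$ for $\lambda\in\Lambda$. This mean vanishes at nonzero nonregular bins. By \eqref{AFsuper} and \eqref{clip},
\begin{equation*}
\sqrt N\,\big|\E[\cA_{\bx^0+\bd}(\lambda)|\bg]\big|\le\sqrt v\,\tau+O(1),\qquad\lambda\in\Omega\setminus\{0\}.
\end{equation*}

The fluctuation around this mean has two parts. The cross terms between $\bx^0$ and $\bd$ are Gaussian with variance $O(\delta/N)$. The centered term $\cA_\bd(\lambda)-\E[\cA_\bd(\lambda)|\bg]$ is a quadratic form in a standard Gaussian vector, with operator norm at most $2\delta/N$ and Frobenius norm at most $2\delta/\sqrt N$. Gaussian tail bounds, the Hanson--Wright inequality \cite[Ch.~6]{vershynin} and a union bound show that w.h.p. all fluctuations are $O(\sqrt{\delta(\log N)/N})=O(N^{-1/2})$.

Thus $\PSL_\Omega(\bx)\le(v+o(1))\tau^2/N$, where $\tau^2=(\beta-1+\epsilon+o(1))\log N$. This is peak level $v(\beta-1+\epsilon)/(\beta-1)$, which proves Proposition~\ref{prop:peakach}.

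\section{Proof of Proposition~\ref{prop:width}}\label{app:width}
The idea is to build, from the largest $\xi_\lambda$, a sparse combination of shifts that acts like $\bX$.

Let $B=\{0,\dots,K-1\}\times\{0,\dots,Q-1\}\subseteq\ZN^2$ and $w_\lambda=|B\cap(B+\lambda)|/(KQ)$. These weights are symmetric, lie in $[0,1]$, are supported on $\Omega$, and sum to $KQ$. Their Fourier coefficients are nonnegative, and $\check w_0=KQ/N^2$. By \eqref{multiplier},
\begin{equation}\label{positive}
\Gamma_w(\bX)\succeq\frac{KQ}{N^2}\bX .
\end{equation}
Indeed, $\bX\succeq\mathbf 0$ if $\alpha=0$, and $\Gamma_w$ is the identity map if $K=Q=N$.

Fix $0<\epsilon<\beta-1$. Let $\Lambda$ be a half of $\Omega$, $n=|\Omega|$, and $m=N^{1+\epsilon}$. In \eqref{radial}, let $\phi$ be a translate of a fixed nonzero bump, supported on $[\tau,\tau+1]$. Since $\tau=O(\sqrt{\log N})$, both $\kappa$ and $\E|\psi(Z)|$ equal $N^{o(1)}m/n$. Also, $\E|\psi(Z)|\le\kappa/\tau$. Lemma~\ref{lem:exp} with $s=1$ gives
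\begin{equation}\label{ell1}
\E\sum_{\lambda\in\Lambda}w_\lambda|\psi(\xi_\lambda)|\le(1+o(1))\frac{KQ\kappa}{2\tau}.
\end{equation}
For $\bH=\sum_{\lambda\in\Lambda}w_\lambda f(\xi_\lambda)\bG_\lambda^H$, Lemma~\ref{lem:norm} with $d=3$ and $r>1/\epsilon$ gives
\begin{equation}\label{small}
\E\|\bH\|\le N^{o(1)}\frac m{\sqrt N}\Big(N^{1-\epsilon r}+\frac Nn\Big)^{1/(2r)}=o\Big(\frac{KQ\kappa}{\sqrt N}\Big).
\end{equation}

Let $\bx$ be any unit vector. Replacing $\lambda$ by $-\lambda$ conjugates $\xi_\lambda\overline{\cA_\bx(\lambda)}$. Each nonregular term of this form is at most $\sqrt N\|\bX\|_*$ in modulus, where $\|\cdot\|_*$ is the nuclear norm. By \eqref{positive},
\begin{equation*}
\frac{KQ}{\sqrt N}\,\bx^H\bX\bx\le\sum_\lambda w_\lambda\xi_\lambda\overline{\cA_\bx(\lambda)}\le2\re\sum_{\lambda\in\Lambda}w_\lambda\xi_\lambda\overline{\cA_\bx(\lambda)}+4\sqrt N\|\bX\|_* .
\end{equation*}
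Substituting $\kappa\xi_\lambda=\psi(\xi_\lambda)-f(\xi_\lambda)$ gives
\begin{equation*}
\frac{KQ\kappa}{\sqrt N}(\bx^H\bX\bx)_+\le2\sqrt{\PSL_\Omega(\bx)}\sum_{\lambda\in\Lambda}w_\lambda|\psi(\xi_\lambda)|+2\|\bH\|+4\kappa\sqrt N\|\bX\|_* .
\end{equation*}
Take the supremum over $\cK_N$ and then the expectation. By \eqref{ell1}, \eqref{small}, $\E\|\bX\|_*=O(1)$ and $N=o(KQ)$,
\begin{equation*}
\E\sup_{\bx\in\cK_N}(\bx^H\bX\bx)_+\le\frac{\sqrt{c\log(KQ/N)}}{\tau}+o(1)=\sqrt{\frac{c(\beta-1)}{\beta-1-\epsilon}}+o(1).
\end{equation*}
Letting $\epsilon\to0$ completes the proof.

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}
The lower bound follows from Proposition~\ref{prop:peakach} and continuity. For the upper bound, let codes of peak level $c$ on the whole plane achieve rate $R$. Their codewords are flat for large $N$.

Put $\epsilon=c^{1/8}$. By Proposition~\ref{prop:width} and Sudakov's inequality, a maximal $\epsilon$-separated subset of the code has at most $\exp(O(c^{1/4})N)$ points, with an absolute constant. Assign each codeword $\bx$ to a point $\bu$ of this subset within distance $\epsilon$. Split each class into $N$ cells according to the argument of $\bx^H\bu$, and rotate the phase of $\bu$ for each cell. Within a cell,
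\begin{equation*}
\bx^H\bu=|\bx^H\bu|+O(1/N),\qquad|\bx^H\bu|\ge1-\epsilon^2/2 .
\end{equation*}

With $\alpha=1/\sqrt2$ and $\gamma=0$, we have $\bx^H\bX\bx=\sqrt2\re(\bx^H\bu\,\bg^H\bx)$. By Proposition~\ref{prop:width}, every cell therefore has width at most $\sqrt{c/2}/(1-\epsilon^2/2)+o(1)$, uniformly. Reveal the cell to the receiver and apply Lemma~\ref{lem:info} within it. With \eqref{fano}, this gives
\begin{equation*}
R\le O(c^{1/4})+\arccosh(1+t/2),\qquad t=\frac{Sc}{2(1-c^{1/4}/2)^2}.
\end{equation*}

Let $u=\exp(\arccosh(1+t/2))$, so that $1+t=u-1+1/u$. Then $u/(1+t)=(1-u^{-1}+u^{-2})^{-1}\le4/3$, and $u\le2+t$. Hence
\begin{equation*}
\arccosh(1+t/2)\le\log(1+t)+\min\Big\{\log\frac43,\ \frac1{1+t}\Big\}.
\end{equation*}
Finally, $t\ge Sc/2$. Since $c/2\le1-\sqrt{1-c}$, we also have
$\log(1+t)\le\log(1+S(1-\sqrt{1-c}))+O(c^{1/4})$.
The theorem follows.

\end{document}
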